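# Sharp error probabilities for sparse mixture detection, and the exact price of adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ligo, Moustakides and Veeravalli found the error exponent of the likelihood ratio test for sparse mixtures under a weak-signal condition, and the miss exponent under a strong-signal condition. We remove these conditions. For every sparse mixture with total Chernoff information $K>2$, the miss probability and the total error lie between $ce^{-K}/K$ and $e^{-K}$, and both bounds are attained up to constants. In the Gaussian model we find the exact exponents throughout the detectable region, including the intermediate regime left open. We also give one test that attains the oracle error trade-off for all monotone sparse mixtures, up to $O(\sqrt{K\log n})$ in the exponent, and show that this loss is of optimal order.

## 1. Setting and previous results

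Let $F\ll P$ be distinct probability measures, let $L=dF/dP$, and let $0<\varepsilon\le 1/2$. From i.i.d. observations $X_1,\dots,X_n$ we test $P$ against $Q=(1-\varepsilon)P+\varepsilon F$. All of these may depend on $n$. Put
$$q=1-\varepsilon+\varepsilon L,\qquad \ell=\log q\ge-\log2,\qquad S=\sum_{i=1}^n\ell(X_i).$$
The likelihood ratio test has false alarm and miss probabilities
$$\mathrm{FA}=P^n(S\ge0),\qquad \mathrm{MD}=Q^n(S<0).$$
For $0\le s\le1$ define
$$\Lambda(s)=E_Pq^s,\qquad \psi(s)=-n\log\Lambda(s),\qquad K=\max_s\psi(s)=\psi(s_*).$$
The classical Hellinger and Chernoff bounds give
$$\tfrac12e^{-2K}\le \mathrm{FA}+\mathrm{MD}\le e^{-K}.\tag{1}$$
So consistent detection is possible exactly when $K\to\infty$. Detection boundaries are known in great generality [I, DJ, CW, Ko].

The best results I know on the rate of decay in this model are those of [LMV].

- **Weak signals (their main theorem).** Let $\varepsilon\to0$ and $D^2=E_P(L-1)^2<\infty$. Suppose $\varepsilon D\to0$, $n\varepsilon^2D^2\to\infty$, and
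$$E_P[(L-1)^2;\ L\ge1+\gamma/\varepsilon]=o(D^2)\quad\text{for all }\gamma>0.\tag{2}$$
Then $\log\mathrm{FA}\sim\log\mathrm{MD}\sim-n\varepsilon^2D^2/8$.
- **Strong signals.** If $\varepsilon\to0$, $n\varepsilon\to\infty$ and $F(L>1+M/\varepsilon)\to1$ for all $M$, then $\log\mathrm{MD}\sim-n\varepsilon$.
- **Intermediate signals.** Only an upper bound on the errors is given, and only for the Gaussian model.
- **Adaptation.** In the Gaussian model, the maximum test attains the optimal miss exponent if $\liminf\mu/\sqrt{2\log n}>1$.

They leave open matching lower bounds, a general analysis of intermediate signals, exponents at a prescribed level, and broadly adaptive tests with a rate analysis. (See also the thesis [Li], whose full text I have not consulted.) Later papers [MS, GM] treat minimax problems with a fixed number of signals, where the exponents differ, and describe the mixture results as partial. Mukherjee and Sen [MS] ask, in their model, whether adaptation has a price in the exponent.

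There are also general converses to Chernoff's bound for $\mathrm{FA}+\mathrm{MD}$. That of Shannon, Gallager and Berlekamp [SGB] loses a factor exponential in the standard deviation of $S$ under a tilted law. Zhou and Li [ZL] obtain the correct order under a third-moment condition. Their conclusion fails for general sparse mixtures, as the example in Section 4 shows.

## 2. New results

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

**Theorem 1 (all sparse mixtures).** For all $n,P,F,\varepsilon$ as above with $K>2$,
$$c\,\frac{e^{-K}}{K}\le \mathrm{MD}\le \mathrm{FA}+\mathrm{MD}\le e^{-K}.$$
For every sequence $\varepsilon_n\le1/2$ with $n\varepsilon_n\to\infty$, each of the two outer bounds is attained up to a constant factor by a sequence of models with $K\to\infty$.

Thus $-\log\mathrm{MD}=K+O(\log K)$ whenever detection is possible. No moment, tail or regularity assumption is needed.

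The false alarm exponent can exceed $K$, as Theorem 3 shows. The next theorem gives conditions under which it does not, and sharper estimates.

**Theorem 2.** Suppose $K\to\infty$.

(a) If $nQ(\ell>\delta K)=o(K)$ for every $\delta>0$, then $\log\mathrm{FA}\sim-K$.

(b) If $\limsup s_*<1$, then $\mathrm{FA}\asymp\mathrm{MD}\asymp e^{-K}/\sqrt K$.

(c) If $\varepsilon\to0$ and $nQ(\ell>\delta)=o(K)$ for every $\delta>0$, then
$$\mathrm{FA}\sim\mathrm{MD}\sim\frac{e^{-K}}{2\sqrt{\pi K}}.$$
The hypotheses of the main theorem of [LMV] imply those of (c), with $K\sim n\varepsilon^2D^2/8$.

Part (c) gives the probabilities themselves, rather than their logarithms, and allows $D=\infty$.

### The Gaussian model

Let $P=N(0,1)$ and $F=N(\mu,1)$, with $\mu=\mu_n>0$ arbitrary and $\varepsilon\to0$. Write $\varphi,\Phi,\bar\Phi$ for the standard normal density, distribution function and upper tail. Put
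$$\alpha=\frac12+\frac{\log(1/\varepsilon)}{\mu^2},\qquad \tau=\alpha\mu.$$
Passing to a subsequence, assume $\alpha\to\alpha_0\in[1/2,\infty]$.

**Theorem 3.** We have $\psi(s)\sim\kappa g(s)$ for each $s\in(0,1)$, and $K\sim\kappa\sup_{0<s<1} g(s)$, where:

| Regime | $\kappa$ | $g(s)$ |
|---|---|---|
| weak: $\alpha_0\ge2$ | $n\varepsilon^2(e^{\mu^2}-1)\Phi(\tau-2\mu)$ | $s(1-s)/2$ |
| intermediate: $1<\alpha_0<2$ | $n\bar\Phi(\tau)$ | $\dfrac{s\,\Gamma(2-\alpha_0)\Gamma(\alpha_0-s)}{(\alpha_0-1)\Gamma(1-s)}$ |
| strong: $\alpha_0\le1$ | $n\varepsilon\bar\Phi(\tau-\mu)$ | $s$ |

Suppose also that $K\to\infty$. Then $\log \mathrm{MD}\sim-K$ in all three regimes. Theorem 2(c) applies in the weak regime, and Theorem 2(b) in the intermediate regime. In the strong regime, if $\max(K,\mu^2)/\log n\to\infty$, then
$$-\log\mathrm{FA}\sim J:=\min_{k\in\{1,2,\dots\}}\frac{(2K+k\mu^2)^2}{8k\mu^2}.\tag{3}$$

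For $\varepsilon=n^{-\beta}$ with $0<\beta<1$, the strong regime has $K=n^{1-\beta-o(1)}$, so the last condition is automatic. Both exponents are then determined for every detectable sequence $\mu_n$.

For example, let $\mu^2=2r\log n$. In the detectable part of the previously open range $\beta/3<r<\beta$,
$$-\log\mathrm{FA}\sim-\log\mathrm{MD}\sim\frac{\max g}{\alpha\sqrt{4\pi r\log n}}\;n^{1-(\beta+r)^2/(4r)},\qquad\alpha=\frac{\beta+r}{2r}.$$
At $r=\beta/2$ the exponent is at least $g(1/2)\kappa=\kappa$ to leading order, whereas the bound of [LMV] gives $3\kappa/16$.

### Adaptation

Now let $P$ be uniform on $(0,1)$. Let $\mathcal M$ be the class of all mixtures $Q$ as above in which $F$ has a nonincreasing density. Passing to p-values puts every model with a known continuous null and a monotone likelihood ratio in this form. This includes the Gaussian model with any distribution of positive means.

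Define
$$T=\sup_f\sum_{i=1}^n\log f(X_i),\qquad H=2+\log n,$$
where $f$ ranges over nonincreasing densities on $(0,1)$. This is the log-likelihood of Grenander's estimator [G], and it can be computed in $O(n\log n)$ time. Let $\chi_a$ be the test that rejects when
$$T\ge(\sqrt a+\sqrt H)^2.$$
Write $\mathrm{MD}(\chi,Q)$ for the miss probability of a test $\chi$. Write $\mathrm{MD}_*(a,Q)$ for its minimum over all randomized tests of level $e^{-a}$. Finally, let
$$\mathcal E(a)=\sup_{0<s\le1}\frac{\psi(s)-(1-s)a}{s}.$$

**Theorem 4.** Let $a\ge\log2$.

(a) The test $\chi_a$ has level $e^{-a}$ for every $n$.

(b) For every $n$ and every $Q\in\mathcal M$ with $K>2$,
$$\mathcal E(a)-C\sqrt{K\log n}\le-\log\mathrm{MD}(\chi_a,Q)\le-\log\mathrm{MD}_*(a,Q)\le\mathcal E(a)+C\sqrt{K\log K}.$$
In particular, $\mathrm{MD}(\chi_a,Q)\le e^{C\sqrt{K\log n}}\,\mathrm{MD}_*(a,Q)$.

(c) Let $n\ge n_0(a)$ and $C\log n\le K_0\le\sqrt n$. For every test $\chi$ of level $e^{-a}$ there is $Q\in\mathcal M$, with $K\asymp K_0$ and $\varepsilon=O(n^{-1/4})$, such that
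$$\mathrm{MD}(\chi,Q)\ge e^{c\sqrt{K\log n}}\,\mathrm{MD}_*(a,Q).$$

So $\chi_a$ attains the whole oracle trade-off curve up to $o(K)$ whenever $K/\log n\to\infty$. By (c), no test can do this over $\mathcal M$ when $K$ is only a large multiple of $\log n$.

The condition $K/\log n\to\infty$ holds throughout the interior of the Gaussian detection region, where $K$ grows as a power of $n$. At a fixed level the resulting miss exponent is $n\,\mathrm{KL}(P\|Q)(1+o(1))$.

## 3. Preliminaries

The function $\psi$ is strictly concave, continuous on $[0,1]$, smooth on $[0,1)$, and zero at both endpoints. Hence $0<s_*<1$. Also $1-\varepsilon\le\Lambda\le1$, so $K\le-n\log(1-\varepsilon)\le n$.

Define the tilted laws
$$dP_s=\frac{q^s\,dP}{\Lambda(s)}=\frac{e^{-(1-s)\ell}\,dQ}{\Lambda(s)}.$$
Then $\psi'(s)=-nE_{P_s}\ell$ and $\psi''(s)=-n\operatorname{Var}_{P_s}\ell$.

**Lemma 5.** Let $W=nE_Q\min(\ell^2,1)$. Then:

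1. $cK\le W\le CK$.
2. $nE_{P_s}|\ell|^j\le CK(1-s)^{-j}$ for $j=2,3$ and $0\le s<1$.
3. $K\le\psi'(0)=n\,\mathrm{KL}(P\|Q)\le CK$, and $s_*\ge c$.

*Proof.* Concavity gives $\psi(1/2)\le K\le2\psi(1/2)$. Since $\ell\ge-\log2$,
$$\psi(1/2)\asymp n(1-\Lambda(1/2))=\tfrac n2E_Q(1-e^{-\ell/2})^2\asymp W.$$
This proves part 1. Part 2 follows from $|\ell|^je^{-(1-s)\ell}\le C(1-s)^{-j}\min(\ell^2,1)$. For part 3, use
$$n\,\mathrm{KL}(P\|Q)=nE_Q(1-e^{-\ell}-\ell e^{-\ell})\le CW$$
and $K\le s_*\psi'(0)$. ∎

In Sections 4 and 5, $\mathbb E$ and $\mathbb P$ refer to i.i.d. observations from $P_{s_*}$. Put $t=1-s_*$ and $\xi_i=\ell(X_i)$. The $\xi_i$ are centered and at least $-\log 2$. A change of measure gives
$$\mathrm{MD}=e^{-K}\mathbb E[e^{tS};S<0],\qquad \mathrm{FA}=e^{-K}\mathbb E[e^{-s_*S};S\ge0],\qquad \mathbb Ee^{-s_*S}=e^K.\tag{4}$$

## 4. Proof of Theorem 1

The upper bound is (1). For the lower bound we must show that
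$$p:=\mathbb E[e^{tS};S<0]\ge c/K.$$
The sum $S$ need not be close to normal. We use an exchangeable pair instead, a device of Stein (see [Ch]). Write $x_-=\max(-x,0)$.

**Step 1: the scale of $S$.** Let $Z=(\sum\xi_i^2)^{1/2}$, $z=\mathbb EZ$, and $m=\mathbb ES_-=\frac12\mathbb E|S|$. The Marcinkiewicz–Zygmund inequality in $L^1$ gives $cz\le m\le Cz$.

We have $Z=\sum_i\xi_i^2/Z$ and $Z\le|\xi_i|+(\sum_{j\ne i}\xi_j^2)^{1/2}$. The last term is independent of $\xi_i$ and has mean at most $z$. Jensen's inequality therefore gives
$$n\,\mathbb E\frac{\xi_1^2}{|\xi_1|+z}\le z.$$
Let $\bar z=\max(z,1)$. For $x\ge-1$ we have $e^{-x}-1+x\le2x^2/(1+|x|)$. Taking $x=\xi_1/\bar z$ yields
$$\mathbb Ee^{-S/\bar z}\le e^2.$$
If $z\le1$, then $e^K=\mathbb Ee^{-s_*S}\le(\mathbb Ee^{-S})^{s_*}\le e^2$, contrary to $K>2$. So $\bar z=z$. Since $x^2\le e^x$ for $x\ge0$, we get $\mathbb ES_-^2\le e^2z^2$.

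By Cauchy–Schwarz, $\pi_0:=\mathbb P(S<0)\ge m^2/\mathbb ES_-^2\ge c$. Put $\zeta=tz$. Jensen's inequality conditional on $S<0$ gives
$$p\ge\pi_0e^{-tm/\pi_0}\ge ce^{-C_0\zeta}$$
for an absolute constant $C_0$. This proves the claim if $C_0\zeta\le\log K$. From now on assume
$$\zeta>(\log K)/C_0.\tag{5}$$

**Step 2: an identity.** Put $u_i=t\xi_i\ge-1$ and $U=\sum u_i$. Let $u'$ be an independent copy of $u_1$. Set $\Delta_i=u'-u_i$ and $f(x)=(1-e^x)_+$.

Exchanging $u_i$ and $u'$ maps $(U,\Delta_i)$ to $(U+\Delta_i,-\Delta_i)$. Since $\mathbb Eu'=0$,
$$\mathbb E[-Uf(U)]=\sum_i\mathbb E[\Delta_if(U)]=\sum_i\mathbb E\big[(\Delta_i)_+\{f(U)-f(U+\Delta_i)\}\big].\tag{6}$$
For $x\ge0$ we have $x(1-e^{-x})\ge x^2/(1+x)$, and the latter function is convex. Hence the left side of (6) is at least $(tm)^2/(1+tm)$. By (5), this is at least $c\zeta$.

**Step 3: bounding the right side.** By Lemma 5,
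$$n\,\mathbb E[e^{u'}\min(u'^2,1)]\le W/\Lambda(s_*)\le CK.\tag{7}$$
For $\Delta>0$,
$$0\le f(U)-f(U+\Delta)\le\min\{1,\ \mathbf 1_{U<0}\,e^U(e^\Delta-1)\}.$$
Fix $B\ge1$ and split according to the size of $u'$.

On $\{u'>B\}$ we have $\Delta_i\le2u'\le2Be^{-B}e^{u'}$. By (7), this event contributes at most $CKBe^{-B}$ to (6).

On $\{u'\le B\}$, treating $u'\le1$ and $u'>1$ separately gives
$$(\Delta_i)_+\big(e^{(\Delta_i)_+}-1\big)\le C\big\{Be^{u'}\min(u'^2,1)+(u_i)_-^2\big\}.$$
Since $u'$ is independent of $U$, this event contributes at most
$$CBKp+C\,\mathbb E[Ye^U;U<0],\qquad Y=\sum_i(u_i)_-^2.$$
The summands of $Y$ are independent and lie in $[0,1]$, and $\mathbb EY\le CK$ by (7). Thus $\mathbb Ee^Y\le e^{2\mathbb EY}\le e^{C_1K}$. With $y=C_1K+B$,
$$\mathbb E[Ye^U;U<0]\le yp+\mathbb E(Y-y)_+\le CBKp+e^{-B}.$$

Altogether, (6) gives
$$c\zeta\le BK(p+e^{-B}).$$
Take $B=A\zeta$ with $A$ a large absolute constant, so that $B\ge1$. By (5) and $K>2$,
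$$p\ge\frac c{AK}-K^{-A/C_0}\ge\frac1K\Big(\frac cA-2^{1-A/C_0}\Big).$$
The last factor is positive for large $A$. This proves the lower bound.

**Sharpness.** Work on $\{0,1\}$, with $F\{1\}=1$ and $P\{1\}=\eta$. Let $M=-n\log(1-\varepsilon)\to\infty$, and let $N$ count the ones.

First take $\eta=e^{-M}/n$. The test that rejects when $N\ge1$ has total error at most $2e^{-M}$. So $\mathrm{FA}+\mathrm{MD}\le2e^{-M}$, and $K\to\infty$ by (1). Moreover,
$$P^n(N=0)\to1,\qquad P^n(N=1)\sim Q^n(N=0)\sim e^{-M},\qquad Q^n(N=1)\ge cMe^{-M}.$$
Hence, for all $s\in[0,1]$,
$$e^{-\psi(s)}\ge c(e^{-sM}+M^se^{-M})\ge cMe^{-M}.$$
The last step uses the first term if $s\le1-(\log M)/M$, and the second term otherwise. Since $K\le M$, we get $\mathrm{FA}+\mathrm{MD}\le Ce^{-K}/K$.

For the upper bound, let $\eta\downarrow0$ with $n$ and $\varepsilon$ fixed. Then $\psi(s)\to sM$ for $s<1$, so $K\to M$. Also $\mathrm{MD}\ge Q^n(N=0)\to e^{-M}$. ∎

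## 5. Proof of Theorem 2

**(a)** Choose $B=B_n\ge1$ with $B=o(K)$ and $nQ(\ell>B)=o(K)$. Put
$$\psi_B(s)=-n\log E_P[q^s;\ell\le B].$$
Truncation changes $\Lambda(s)$ by at most $Q(\ell>B)=o(K/n)$. So $\psi_B=\psi+o(K)$ uniformly on $[0,1]$.

The function $\psi_B$ is smooth and concave. It is $o(K)$ at the endpoints, and its maximum is $K+o(K)$. For fixed $\delta\in(0,1)$ and large $n$ there is therefore an $s\in(0,1)$ with $\psi_B'(s)=-\delta K$. Let $R$ be the probability measure proportional to $q^s\mathbf 1_{\ell\le B}\,dP$. Under $R^n$, the sum $S$ has mean $\delta K$.

On $\{\ell\le1\}$ we have $|\ell e^{s\ell}-(q-1)|\le C\ell^2$. Also $E_P[q-1;\ell\le1]\ge-Q(\ell>1)$. Lemma 5 then gives $nE_R[\ell;\ell\le1]\ge-CK$, and so $nE_R[\ell;\ell>1]\le CK$. Consequently
$$\operatorname{Var}_{R^n}S\le nE_R\ell^2\le CK(1+B)=o(K^2).$$
By Chebyshev's inequality,
$$\mathrm{FA}\ge e^{-\psi_B(s)-2\delta K}R^n(0\le S\le2\delta K)\ge e^{-(1+2\delta+o(1))K}.$$
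Let $\delta\downarrow0$ and use (1).

**(b)** Here and in (c) we use tilting and the Berry–Esseen theorem, in the manner of [BR, ZL]. Let $V=n\mathbb E\xi_1^2$ and $\rho=n\mathbb E|\xi_1|^3$. Both are $O(K)$ by Lemma 5. From (4) and $e^{-x}\le1-x+x^2$ for $x\ge-1$, we get $V\ge K$.

The distribution function of $S$ is within $C\rho V^{-3/2}=O(K^{-1/2})$ of that of $N(0,V)$. Hence every unit interval has probability $O(K^{-1/2})$. For a large fixed $M$, each of $[-M,0)$ and $[0,M]$ has probability at least $K^{-1/2}$. Since $s_*$ and $t$ are bounded away from zero, (4) gives the result.

**(c)** We have
$$1-\Lambda(s)=E_Q\big[s+(1-s)e^{-\ell}-e^{-(1-s)\ell}\big].$$
The integrand is bounded and equals $s(1-s)\ell^2/2+O(|\ell|^3)$, uniformly in $s$. Since $\ell\ge\log(1-\varepsilon)\to0$, the hypothesis gives $nQ(|\ell|>\delta)=o(W)$ for every $\delta>0$. Also $\Lambda\to1$ uniformly. Therefore
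$$\psi(s)=s(1-s)W/2+o(W)\quad\text{uniformly in }s.$$
It follows that $K\sim W/8$ and $s_*\to1/2$. The same truncation gives $V\sim W$ and $\rho=o(W)$.

The Berry–Esseen error is now $o(K^{-1/2})$. The functions $e^{-s_*x}\mathbf 1_{x\ge0}$ and $e^{tx}\mathbf 1_{x<0}$ have total variation 2. So replacing $S$ by $N(0,V)$ in the first two expectations in (4) changes them by $o(K^{-1/2})$. Each Gaussian expectation is asymptotic to $2/\sqrt{2\pi V}\sim1/(2\sqrt{\pi K})$.

Finally, assume the hypotheses of [LMV]. On $\{q\ge1+\gamma\}$ we have $q\le(1+\gamma)\gamma^{-2}(q-1)^2$. So (2) gives $nQ(q\ge1+\gamma)=o(n\varepsilon^2D^2)$. Off this set, $q\ell^2=(1+O(\gamma))(q-1)^2$ for large $n$. Hence $W\sim n\varepsilon^2D^2\to\infty$, and the hypotheses of (c) hold. ∎

## 6. Proof of Theorem 3

Let $h_s(x)=1+sx-(1+x)^s$ and $y=\varepsilon L=e^{\mu(X-\tau)}$. Expectations in this section are under $P$ unless marked otherwise. For fixed $s\in(0,1)$,
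$$\psi(s)\sim n(1-\Lambda(s))=nEh_s(y-\varepsilon).$$
Passing to subsequences, we may assume that $\mu$ is bounded or that $\mu\to\infty$.

**Bounded $\mu$.** Here $\alpha_0=\infty$, $\Phi(\tau-2\mu)\to1$, $D^2=e^{\mu^2}-1$, and $E|L-1|^3=O(D^2)$. Taylor's formula gives the first row of the table. Also $nQ(\ell>\delta)=O(n\varepsilon^3D^2)=o(\kappa)$.

**Reduction when $\mu\to\infty$.** For $x\ge-1/2$ we have $|h_s'(x)|\le|x|$. Thus $|Eh_s(y-\varepsilon)-Eh_s(y)|\le2\varepsilon^2$. On the other hand,
$$Eh_s(y)\asymp E\min(y^2,y)=\varepsilon^2E_F\min(L,1/\varepsilon)\gg\varepsilon^2,$$
because $L\to\infty$ in $F$-probability. So $\psi(s)\sim nEh_s(y)$. The variable $w=\log y$ has density
$$\frac{\varphi(\tau)}{\mu}\,e^{-\alpha w-w^2/(2\mu^2)}.\tag{8}$$

**Intermediate regime.** We have $\bar\Phi(\tau)\sim\varphi(\tau)/(\alpha\mu)$. Dominated convergence in (8) and two integrations by parts give
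$$\frac{Eh_s(y)}{\bar\Phi(\tau)}\to\alpha_0\int_0^\infty h_s(x)x^{-\alpha_0-1}dx=\frac{s(1-s)}{\alpha_0-1}\int_0^\infty x^{1-\alpha_0}(1+x)^{s-2}dx=g(s).$$

**Weak and strong regimes.** We use the following fact. If $\liminf b_n\ge0$, then
$$A_n=\int_0^\infty e^{b_nv-v^2/(2\mu^2)}dv\to\infty,$$
and any fixed interval $[0,M]$ contributes $o(A_n)$. The first claim is Fatou's lemma. For the second, translating $[0,M]$ by $jM$ multiplies the integrand by at least $1-o(1)$, for each fixed $j\ge1$.

If $\alpha_0\ge2$, apply this with $v=-w$ and $b_n=\alpha-2$. It shows that
$$E[y^2;y\le1]=\frac{\varphi(\tau)}\mu A_n=\varepsilon^2e^{\mu^2}\Phi(\tau-2\mu)$$
comes asymptotically from $\{y\le\delta\}$, for any $\delta\in(0,1)$. The term $E[y;y>1]=O(\varphi(\tau)/\mu)$ is negligible in comparison. Since $h_s(x)\sim s(1-s)x^2/2$ at zero, the first row follows. Moreover,
$$nQ(\ell>\delta)\le n(1+1/\delta)E[y;y>\delta]=o(\kappa),$$
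which gives the hypothesis of Theorem 2(c).

If $\alpha_0\le1$, take $v=w$ and $b_n=1-\alpha$. Now
$$E[y;y>1]=\frac{\varphi(\tau)}\mu A_n=\varepsilon\bar\Phi(\tau-\mu)$$
comes asymptotically from $\{y>M\}$, for any $M$. The term $E[y^2;y\le1]=O(\varphi(\tau)/\mu)$ is negligible. Since $h_s(x)\sim sx$ at infinity, the third row follows.

**The maximum.** The concave functions $\psi/\kappa$ converge to $g$ locally uniformly on $(0,1)$. By concavity, $\psi\le\psi(\delta)/(1-\delta)$ on $[0,\delta]$, and $\psi\le\psi(1-\delta)/(1-\delta)$ on $[1-\delta,1]$. Hence $K/\kappa\to\sup g$. In the intermediate regime $g(1-)=0$, so $\limsup s_*<1$. Theorems 1 and 2 now give every claim except (3).

**Proof of (3).** Passing to subsequences, either $\mu^2=o(K)$ or $K=O(\mu^2)$.

Suppose first that $\mu^2=o(K)$. We always have $J\ge K$, and taking $k=\lceil2K/\mu^2\rceil$ shows $J\sim K$. Put $d=\delta K/(2\mu)$. For large $n$, the event $\ell>\delta K$ implies $X>\tau+d$, and there $q\le2y$. Since $\bar\Phi$ is log-concave and $\tau-\mu\ge-\mu/2$,
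$$\frac{nQ(\ell>\delta K)}\kappa\le\frac{2\bar\Phi(\tau-\mu+d)}{\bar\Phi(\tau-\mu)}\le4\bar\Phi(d-\mu/2)\to0.$$
So Theorem 2(a) applies.

Suppose now that $K=O(\mu^2)$. Then $\log(1/\varepsilon)\le\log n=o(\mu^2)$, so $K\sim n\varepsilon$. Also $J\asymp\mu^2$, and the minimizing $k$ is bounded. For fixed $k$, the sum $\sum_{i\le k}\log L(X_i)$ has law $N(-k\mu^2/2,k\mu^2)$. Hence
$$P^n\Big(\sum_{i\le k}\log L(X_i)\ge K+o(\mu^2)\Big)=\exp\Big(-\frac{(2K+k\mu^2)^2}{8k\mu^2}+o(\mu^2)\Big).\tag{9}$$
Since $S\ge\sum_{i\le k}\log L(X_i)+k\log\varepsilon+n\log(1-\varepsilon)$, we obtain $\mathrm{FA}\ge e^{-J-o(\mu^2)}$.

For the reverse bound, let $I=\{i:X_i>\mu/4\}$. For a large fixed $k_0$,
$$P^n(|I|\ge k_0)\le(ne^{-\mu^2/32})^{k_0}\le e^{-J}.$$
Indices outside $I$ have $\ell\le-\varepsilon(1-e^{-\mu^2/4})$, and all indices have $\ell\le(\log L)_+$. So if $|I|<k_0$ and $S\ge0$, some set of $k$ indices, with $1\le k<k_0$, has $\sum\log L(X_i)\ge K(1-o(1))$. There are $e^{o(\mu^2)}$ such sets. A union bound and (9) finish the proof. ∎

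## 7. Proof of Theorem 4

### (a) The level

We prove that
$$E_{P^n}e^{\lambda T}\le\exp\Big(\frac{\lambda H}{1-\lambda}\Big),\qquad0<\lambda<1.\tag{10}$$
Markov's inequality with $\lambda=\sqrt a/(\sqrt a+\sqrt H)$ then gives (a). The proof uses the classical decomposition of a convex minorant into faces, which Groeneboom and Pyke [GP] used to obtain limit laws for such statistics.

Consider the greatest convex minorant of the order statistics $i\mapsto X_{(i)}$, $0\le i\le n$, with $X_{(0)}=0$. Let its faces have horizontal lengths $j_r$ and rises $w_r$. The maximizing density equals $j_r/(nw_r)$ on the $r$-th face [G]. Thus
$$T=\sum_rj_r\log\frac{j_r}{nw_r}.$$

Represent $X_{(i)}=Y_i/Y_{n+1}$, where $Y_i=e_1+\dots+e_i$ and the $e_i$ are i.i.d. standard exponential. The minorant of the walk $(Y_i)_{i\le n}$ has the same face lengths, and its rises are $G_r=Y_{n+1}w_r$. Using $n\log(Y_{n+1}/n)\le Y_{n+1}-n$, we get
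$$T\le e_{n+1}+\sum_rI_{j_r}(G_r),\qquad I_j(x)=x-j-j\log(x/j).$$

For $G\sim\mathrm{Gamma}(j,1)$, direct integration gives
$$b_j:=Ee^{\lambda I_j(G)}=\frac1{1-\lambda}\cdot\frac{\omega((1-\lambda)j)}{\omega(j)},\qquad\omega(x)=\Gamma(x+1)e^xx^{-x}.$$
Now $\omega(x)=\int_{\mathbb R}(1+v/x)_+^x\,e^{-v}dv$, and the integrand is nondecreasing in $x$. Hence $b_j\le z:=1/(1-\lambda)$.

Consecutive blocks of lengths $j_1,\dots,j_k$ are the faces, almost surely, exactly when two conditions hold:

1. Inside each block, the walk lies above its chord.
2. The slopes of the chords increase.

Almost surely, exactly one cyclic shift of each block satisfies the first condition. So, given the block sums, that condition has probability $\prod_r1/j_r$. Symmetrizing over the order of the blocks replaces the second condition by a factor $1/k!$. Therefore
$$E_{P^n}e^{\lambda T}\le z\sum_{k\ge1}\frac1{k!}\sum_{j_1+\dots+j_k=n}\prod_r\frac{b_{j_r}}{j_r}\le z\,[x^n](1-x)^{-z}=z\prod_{i=1}^n\Big(1+\frac{z-1}i\Big).$$
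Here $[x^n]$ denotes the coefficient of $x^n$. The right side is at most $e^{(z-1)H}$, which is (10).

### (b) The miss probability

**Regularity of $\mathcal E$.** The function $\mathcal E$ is nonnegative, convex and nonincreasing, with $\mathcal E(0)=\psi'(0)\le CK$. By Lemma 5, $|\psi''|\le CK$ on $[0,1/2]$. Hence $\mathcal E(x)\ge\mathcal E(0)-CKs-x/s$ for $0<s\le1/2$.

If $0<x\le K/4$, take $s=\sqrt{x/K}$. If $x>K/4$, use $\mathcal E\ge0$. In both cases $\mathcal E(0)-\mathcal E(x)\le C\sqrt{Kx}$. Convexity now gives, for $0\le x'<x$,
$$\mathcal E(x')-\mathcal E(x)\le\frac{x-x'}x\{\mathcal E(0)-\mathcal E(x)\}\le C\sqrt K(\sqrt x-\sqrt{x'}).\tag{11}$$

**Achievability.** Each tilted density $q^s/\Lambda(s)$ is again nonincreasing. So $T\ge sS+\psi(s)$ for all $s\in(0,1]$ simultaneously. This is the mechanism behind Hoeffding's universal test [Ho].

Since $E_{Q^n}e^{-(1-s)S}=e^{-\psi(s)}$, Markov's inequality gives
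$$Q^n(T<x)\le Q^n(sS+\psi(s)<x)\le\exp\Big(-\frac{\psi(s)-(1-s)x}s\Big).\tag{12}$$
Optimize over $s$, take $x=(\sqrt a+\sqrt H)^2$, and apply (11). This proves the first inequality of (b). The second follows from (a).

**Converse.** Let $\chi$ have level $e^{-a}$. Put $\eta=1/K$ and $a'=((1-\eta)a-\log2)_+$.

The function $n\,\mathrm{KL}(P_s\|P)=\psi(s)-s\psi'(s)$ is continuous and increasing on $[0,1)$, and vanishes at $0$. Choose $s\in[0,1)$ where it equals $a'$. If there is no such $s$, take $s=1$; then $n\,\mathrm{KL}(Q\|P)\le a'$ by Fatou's lemma. In every case,
$$b:=n\,\mathrm{KL}(P_s\|Q)\le\mathcal E(a').$$
Indeed, $b=(\psi(s)-(1-s)a')/s$ if $0<s<1$, while $b=\mathcal E(0)$ if $s=0$ and $b=0$ if $s=1$.

Under $P_s^n$ the test accepts with probability at least $\eta$. If $a'=0$, this holds because $s=0$ and the level is at most $1/2$. If $a'>0$, the data processing inequality gives $a'\ge a\,P_s^n(\text{reject})-\log2$, which is the claim.

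Let $G=\log(dP_s^n/dQ^n)$. Under $P_s^n$, the difference $G-b$ is the centered sum of the variables $v_i=-(1-s)\ell(X_i)\le1$. Lemma 5 gives $nEv_1^2\le CK$. Since $e^v\le1+v+v^2$ for $v\le1$,
$$E_{P_s^n}e^{\theta(G-b)}\le e^{CK\theta^2},\qquad0\le\theta\le1.$$
Take $\theta=\sqrt{(\log K)/K}$ and $y=C'\sqrt{K\log K}$, with $C'$ a large absolute constant. Then $P_s^n(G>b+y)\le K^{-2}\le\eta/2$. Changing measure gives
$$\mathrm{MD}(\chi,Q)\ge\tfrac\eta2e^{-b-y}.$$
Finally, (11) and convexity give
$$\mathcal E(a')\le\mathcal E((1-\eta)a)+C\sqrt K\le\mathcal E(a)+\eta\mathcal E(0)+C\sqrt K.$$
Since $\eta\mathcal E(0)\le C$, this proves the third inequality. The last assertion of (b) follows from $K\le n$.

### (c) The loss is unavoidable

**The alternatives.** Let $d=\lfloor(\log_2n)/8\rfloor$ and $\theta=\sqrt{K_0/d}$. Put $A_j=(4^{-j-1},4^{-j}]$ for $1\le j<d$, and $A_d=(0,4^{-d}]$. For $\sigma\in\{1,2\}^d$ define
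$$\gamma_\sigma=\frac\theta{\sqrt n}\sum_{j=1}^d\sigma_j2^j\mathbf 1_{A_j},\qquad M_\sigma=\int_0^1e^{\gamma_\sigma},\qquad q_\sigma=\frac{e^{\gamma_\sigma}}{M_\sigma}.$$
Each $q_\sigma$ is nonincreasing. We have $0\le\gamma_\sigma\le2n^{-1/8}$ and $M_\sigma=1+O(\theta/\sqrt n)$. So the law $Q_\sigma$ with density $q_\sigma$ belongs to $\mathcal M$, with $\varepsilon=1-1/M_\sigma=O(n^{-1/4})$. By Lemma 5, for large $n$,
$$K\asymp n\int_0^1(\gamma_\sigma-\log M_\sigma)^2\asymp\theta^2d=K_0.$$

**Their likelihood ratios.** Let $N_j$ count the observations in $A_j$, and put $Z_j=2^j(N_j-n|A_j|)/\sqrt n$. Write $D_\sigma=n\,\mathrm{KL}(P\|Q_\sigma)$. The log-likelihood ratio $S_\sigma$ of $Q_\sigma^n$ satisfies
$$S_\sigma+D_\sigma=\theta\sum_j\sigma_jZ_j.$$
Define
$$R=\max_\sigma\sum_j\sigma_jZ_j=\sum_j\big(Z_j+(Z_j)_+\big).$$

Under $P^n$, each $Z_j$ is centered and has variance in $[1/2,1]$. Its fourth moment is bounded, because $n|A_j|\ge1$. Hölder's inequality then gives $E(Z_j)_+\ge2c_1$ for an absolute $c_1>0$. Hence $ER\ge2c_1d$.

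Replacing $X_i$ by $X_i'$ changes $R$ by at most $2(v(X_i)+v(X_i'))/\sqrt n$, where $v=\sum_j2^j\mathbf 1_{A_j}$ and $\int v^2\le d$. The Efron–Stein inequality gives $\operatorname{Var}R\le8d$. Thus $P^n(R\ge c_1d)\ge3/4$ for large $n$.

**Conclusion.** The test $\chi$ accepts with $P^n$-probability at least $1/2$. Therefore
$$\sum_\sigma e^{D_\sigma}\mathrm{MD}(\chi,Q_\sigma)=E_{P^n}\Big[(1-\chi)\sum_\sigma e^{\theta\sum_j\sigma_jZ_j}\Big]\ge\tfrac14e^{c_1\theta d}.$$
There are $2^d$ terms. The assumption $K_0\ge C\log n$ makes $\theta$ larger than any chosen absolute constant. So some $\sigma$ satisfies
$$\log\mathrm{MD}(\chi,Q_\sigma)\ge-D_\sigma+\tfrac12c_1\sqrt{K_0d}.$$

For this alternative, the test that rejects when $sS_\sigma+\psi(s)\ge a$ has level $e^{-a}$ by Markov's inequality. By (12) and (11),
$$\log\mathrm{MD}_*(a,Q_\sigma)\le-\mathcal E(a)\le-D_\sigma+C\sqrt{K_0a}.$$
Since $d\asymp\log n$, the last two displays prove (c) for $n\ge n_0(a)$. ∎
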